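\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The engulfing property up to the boundary]{A direct proof of the engulfing property of boundary sections for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Le and Nguyen that sections of solutions to the Monge--Amp\`ere equation have the engulfing property up to the boundary. Savin's Localization Theorem is not used. In its place we prove a two-point inequality, by examining the first derivatives of the solution at an extremal pair of points. The only results quoted in the proof are John's lemma and the comparison principle.
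\end{abstract}
\maketitle

\section{Introduction}

Global estimates for the Monge--Amp\`ere equation
\[
\det D^2\phi=g,\qquad 0<\lambda\le g\le\Lambda,
\]
and for its linearization depend on covering arguments in which sections of $\phi$ take the place of balls. What makes these arguments work is the engulfing property, which serves as the triangle inequality.

For sections compactly contained in the domain, the theory is due to Caffarelli \cite{C1,C2}, Caffarelli--Guti\'errez \cite{CG} and Guti\'errez--Huang \cite{GH}. Le and Nguyen \cite[Theorem 2.1]{LN} proved the engulfing property for all sections, provided that $\phi$ separates quadratically from its tangent planes on the boundary; see also the book \cite{L}. Their proof combines the interior theory with Savin's Localization Theorem \cite{S1,S2} and three of its consequences: the shape of sections tangent to the boundary \cite{S3}, a gradient bound for rescaled solutions, and a global $C^{1,\alpha}$ estimate \cite{LS}. Most of the difficulty lies in the Localization Theorem. It is proved by compactness, in a class of solutions with discontinuous boundary data, together with an induction on the number of degenerate directions. Its recent extension to cost-generated equations \cite{JLLS} relies on the same argument.

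The aim of this note is to prove the theorem of Le and Nguyen without any of these results. The new ingredient is a bound for the tangential chords of a boundary section, which we obtain by maximizing a function of two points. Engulfing then follows from the observation that two sections with a large common part are comparable. There is no rescaling, no limiting equation and no iteration, and the interior engulfing property is obtained along the way.

The volume estimates and barriers of Section~\ref{sec:vol} are not new, and we prove them for completeness. In the interior they are classical. At the boundary they come from Trudinger--Wang \cite{TW} and Savin \cite[Section 3]{S1}; see also \cite[Section 2]{JLLS}. Extracting information from the volume of a tilted section is an idea that goes back to Caffarelli \cite{C1}. Auxiliary functions of several points are familiar from Korevaar \cite{K} and Ishii--Lions \cite{IL}, and were recently used for interior Monge--Amp\`ere estimates by Hung--Liu--Trudinger \cite{HLT}. Here only the first order conditions at the maximum are used, and the equation enters through barriers and volume estimates.

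The note is arranged as follows. Section~\ref{sec:main} contains the hypotheses and statements, and Section~\ref{sec:vol} the volume estimates. The chord estimate and the engulfing property are proved in Section~\ref{sec:geo}. Section~\ref{sec:app} recalls how the applications in \cite{LN} follow.

\section{Statement of the main results}\label{sec:main}

Our hypotheses, in force throughout, are those of \cite{LN}. The domain $\Omega\subset\R^n$ is convex, and
\begin{equation}\label{H1}
\Omega\subset B_{1/\rho}\ \text{ has an interior tangent ball of radius $\rho$ at every point of }\p\Omega.
\end{equation}
The function $\phi\in C^{0,1}(\Ob)\cap C^2(\Omega)$ is convex, and
\begin{equation}\label{H2}
0<\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega.
\end{equation}
For $x\in\Ob$ and $t>0$ we write
\[
u_x(\xi):=\phi(\xi)-\phi(x)-\nabla\phi(x)\cdot(\xi-x),\qquad
S(x,t):=\{\xi\in\Ob: u_x(\xi)<t\}.
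\]
The last hypothesis is the quadratic separation
\begin{equation}\label{H3}
\rho|\xi-z|^2\le u_z(\xi)\le\rho^{-1}|\xi-z|^2\quad\text{for all }\xi,z\in\p\Omega.
\end{equation}
At a point $z\in\p\Omega$ with inner normal $\nu$, the vector $\nabla\phi(z)$ is, as usual, the slope of the tangent plane in the sense of \cite{S1,S2}. That is, $u_z\ge0$ and
\begin{equation}\label{tangent}
\text{there is no $\e>0$ such that } u_z(\xi)\ge\e\,\nu\cdot(\xi-z)\text{ for all }\xi\in\Ob.
\end{equation}
The ordinary gradient has this property whenever it exists.

The letters $c,C$ denote positive \emph{universal} constants, meaning that they depend only on $n,\rho,\lambda,\Lambda$. Sublevel sets are always taken in $\Ob$. We assume $n\ge2$, since for $n=1$ the quantity $u_x(\xi)$ is comparable to $|\xi-x|^2$ and all the statements are obvious.

The main theorem is the following.

\begin{theorem}[Le--Nguyen]\label{thm}
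Assume \eqref{H1}--\eqref{H3}. There is a universal constant $\theta$ such that, for all $x\in\Ob$ and $t>0$,
\[
y\in S(x,t)\quad\Longrightarrow\quad S(x,t)\subset S(y,\theta t).
\]
\end{theorem}

The key step extends the lower bound in \eqref{H3} to every chord parallel to the boundary.

\begin{proposition}[Chord estimate]\label{chord}
Assume \eqref{H1}--\eqref{H3}. Let $z\in\p\Omega$ and $\xi,\eta\in\Ob$, with $\xi-\eta$ parallel to the tangent plane of $\p\Omega$ at $z$. Then
\[
|\xi-\eta|^2\le C\big(u_z(\xi)+u_z(\eta)\big).
\]
\end{proposition}

We also need the volume growth of sections, which in \cite[Corollary 2.4]{LN} is derived from the Localization Theorem.

\begin{proposition}\label{volume}
Assume \eqref{H1}--\eqref{H3}. For all $x\in\Ob$ and $0<t\le1$,
\[
c\,t^{n/2}\le|S(x,t)|\le C\,t^{n/2}.
\]
\end{proposition}

The two propositions show at once that, for $z\in\p\Omega$ and $t\le1$, the section $S(z,t)$ has extent at least $c\sqrt t$ in the normal direction. This is the estimate for which compactness and induction are used in \cite{S1,S2}.

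\section{Sections and their volumes}\label{sec:vol}

We use two classical facts.

\emph{Comparison principle.} Let $U$ be bounded and open, and let $v,w\in C(\overline U)\cap C^2(U)$ be convex. If $\det D^2w\ge\det D^2v$ in $U$ and $w\le v$ on $\p U$, then $w\le v$ in $U$.

\emph{John's lemma.} Let $U$ be a bounded convex set with nonempty interior. There are a point $\xi_0$ and a positive definite quadratic form $Q$ such that $q(\xi):=Q(\xi-\xi_0)$ satisfies
\begin{equation}\label{john}
\{q\le1\}\subset\overline U\subset\{q\le n^2\},\qquad\text{and hence}\qquad c|U|^{-2}\le\det D^2Q\le C|U|^{-2}.
\end{equation}
(These two ellipsoids are taken in $\R^n$.)

\subsection{Volume and overlap}

\begin{lemma}\label{basic}
Let $u$ be the sum of $\phi$ and an affine function, and let $h>0$.
\begin{enumerate}
\item[(i)] If $u\ge0$ in $\Ob$, then $|\{u<h\}|\le Ch^{n/2}$.
\item[(ii)] If $u\ge m$ on $\p\Omega$ and $\min_{\Ob}u\le m-h$, then $|\{u<m\}|\ge ch^{n/2}$.
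\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set in question, which we may assume nonempty, and take $q$ as in \eqref{john}.

(i) If $\det D^2(2hq)\le\lambda$, comparison in the ellipsoid $\{q<1\}$ gives $u\le h(2q-1)$ there. This is false at $\xi_0$. Hence $h^n|U|^{-2}\ge c$.

(ii) The function $w=m+\frac{h}{2n^2}(q-n^2)$ satisfies $w\le m\le u$ on $\p U$. If $\det D^2w\ge\Lambda$, then $u\ge w\ge m-h/2$ in $U$, which is false. Hence $h^n|U|^{-2}\le C$.
\end{proof}

The next lemma converts volume bounds into inclusions.

\begin{lemma}\label{overlap}
\begin{enumerate}
\item[(i)] Let $V\subset U$ be bounded convex sets with $|V|>0$. If $A$ is affine and $|A|\le h$ on $V$, then $|A|\le(2n+1)h\,|U|/|V|$ on $U$.
\item[(ii)] If $x,y\in\Ob$ and $|S(x,h)\cap S(y,h)|\ge\delta h^{n/2}$ with $\delta>0$, then $S(x,h)\subset S(y,Ch/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $A$ is not constant and, by homogeneity, that $|\nabla A|=1$. Let $\omega$ be the oscillation of $A$ on $U$, and let $\sigma$ be the largest area of a slice $\overline U\cap\{A=\text{const}\}$. Then $|V|\le2h\sigma$. Joining the largest slice to points of $\overline U$ where $A$ is least and greatest gives $|U|\ge\omega\sigma/n$. Thus $\omega\le2nh|U|/|V|$, while $|A|\le h+\omega$ on $U$.

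(ii) Apply (i) with $A=u_y-u_x$, $U=S(x,h)$ and $V=S(x,h)\cap S(y,h)$, and use Lemma~\ref{basic}(i).
\end{proof}

\subsection{Normalization at a boundary point}

To \emph{normalize at} $z\in\p\Omega$ means to replace $\phi$ by $u_z$ and to apply a rigid motion so that $z=0$ and
\[
B_\rho(\rho e_n)\subset\Omega\subset\{\xi_n>0\}\cap B_{2/\rho}.
\]
Subtracting an affine function from $\phi$ does not change the functions $u_x$. We write $\xi=(\xi',\xi_n)$. The interior ball and \eqref{H3} give
\begin{equation}\label{bdry}
2\rho^2\xi_n\le\rho|\xi|^2\le\phi(\xi)\le\rho^{-1}|\xi|^2\quad\text{on }\p\Omega.
\end{equation}
In particular $0\le\phi\le C$ in $\Ob$, by convexity.

\begin{lemma}\label{rough}
In this normalization:
\begin{enumerate}
\item[(i)] for $0<h\le1$, the section $S(0,h)$ contains the disc
\[
D_h:=\{\xi:\ |\xi'|\le c_1\sqrt h,\ \xi_n=c_1h\},
\]
where $c_1>0$ is universal;
\item[(ii)] $\xi_n^2\le C\phi(\xi)$ in $\Ob$;
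\item[(iii)] $|\xi'|^2\le C(\phi(\xi)+\xi_n)$ in $\Ob$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c_1<\rho$ and $\xi\in D_h$. Then $|\xi|^2<2\rho\xi_n$ and $\xi_n<\rho$, so $\xi$ is in the lower half of $B_\rho(\rho e_n)$. It lies on a vertical segment joining a point $\zeta\in\p\Omega$ below it to $(\xi',\rho)\in\Omega$. Since $|\zeta|\le|\xi|$, convexity and \eqref{bdry} give
\[
\phi(\xi)\le\phi(\zeta)+\frac{\xi_n}{\rho}\,\phi(\xi',\rho)\le C\xi_n=Cc_1h.
\]
This is less than $h$ if $c_1$ is small.

(ii) If $\phi(\xi)<h\le1$, the cone with base $D_h$ and vertex $\xi$ lies in $S(0,h)$. By Lemma~\ref{basic}(i), $h^{(n-1)/2}|\xi_n-c_1h|\le Ch^{n/2}$, so $\xi_n\le C\sqrt h$. Let $h\downarrow\phi(\xi)$. The case $\phi(\xi)\ge1$ is trivial.

(iii) Let $w=\rho|\xi'|^2+N\xi_n(\xi_n-2/\rho)$, with $N$ chosen so that $\det D^2w=\Lambda$. By \eqref{bdry}, $w\le\phi$ on $\p\Omega$, and therefore in $\Omega$.
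\end{proof}

\subsection{Volume growth}

\begin{proof}[Proof of Proposition~\ref{volume}]
The upper bound is Lemma~\ref{basic}(i).

For the lower bound, suppose first that $x\in\p\Omega$, and normalize at $x$. Let $Q$ be the form in \eqref{john} for $S=S(0,t)$. Since $0\in S$, the norm $\sqrt Q$ is at most $2n$ on $\overline S$, and in particular on $D_t$. By the triangle inequality,
\[
tQ(\xi)\le C\big(|\xi'|^2+\xi_n^2/t\big)\quad\text{for all }\xi\in\R^n.
\]
It follows that $t(Q+\xi_n)\le C\phi$ on $\p S$. Indeed, on $\p S\cap\p\Omega$ we have $|\xi'|^2\le C\phi$ and $\xi_n\le C\phi\le Ct$ by \eqref{bdry}. On the rest of $\p S$ we have $\phi=t$ and $Q+\xi_n\le C$.

Thus $w=ct(Q+\xi_n)$ lies below $\phi$ on $\p S$. If $\det D^2w\ge\Lambda$, then $\phi\ge ct\xi_n$ in $S$, and by convexity along rays from $0$ the same holds in $\Ob$. This contradicts \eqref{tangent}. Hence $\det D^2w<\Lambda$, and so $t^n|S|^{-2}\le C$.

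For $x\in\Omega$ we reduce to this case, much as in \cite{LN}. Let $m=\min_{\p\Omega}u_x\ge0$. If $m\ge t/2$, Lemma~\ref{basic}(ii) gives $|S(x,t/2)|\ge ct^{n/2}$. Otherwise, normalize at a point of $\p\Omega$ where $u_x=m$, and write
\[
u_x(\xi)=\phi(\xi)+m-p\cdot\xi'-s\xi_n .
\]
Near $0$, the boundary is a graph over $\xi'$ on which $\xi_n$ and $\phi$ are $O(|\xi'|^2)$. Minimality therefore forces $p=0$, and then $u_x(x)=0$ gives $s\ge0$. So $u_x\le\phi+m$ and $S(x,t)\supset S(0,t/2)$, and the first case applies.
\end{proof}

One consequence will be needed:
\begin{equation}\label{global}
u_x\le C\ \text{ in }\Ob\quad\text{and}\quad|\nabla\phi(x)-\nabla\phi(z)|\le C\qquad(x\in\Ob,\ z\in\p\Omega).
\end{equation}
Indeed, $0\le u_z\le C$, so the affine function $u_x-u_z$ is bounded by $C$ on $S(x,1)$, a set of volume at least $c$. By Lemma~\ref{overlap}(i) it is universally bounded on $\Ob$, which contains a ball of radius $\rho$.

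\section{Geometric properties of sections}\label{sec:geo}

\subsection{Tangential chords of boundary sections}

We look at the pair of points for which the chord estimate is worst. The first order conditions force the tangent plane at one of the two points to pass well below the boundary data. This produces an interior section, whose volume prevents the chord from being long.

\begin{proof}[Proof of Proposition~\ref{chord}]
Normalize at $z$. Let $\e>0$, and let $K\ge1$ be a large universal constant. It will be fixed at the end of Step 2; until then the constants $C$ do not depend on it. On the compact set $Z=\{(\xi,\eta)\in\Ob\times\Ob:\xi_n=\eta_n\}$ define
\[
F(\xi,\eta)=|\xi-\eta|-K\sqrt{\phi(\xi)+\phi(\eta)+\e}.
\]
It suffices to prove that
\begin{equation}\label{goal}
F(\xi,\eta)\le M\xi_n\quad\text{on }Z
\end{equation}
with $M$ bounded by a universal constant. We then let $\e\to0$ and use Lemma~\ref{rough}(ii). We may assume that $F$ is positive somewhere.

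\medskip
{\bf Step 1: an extremal pair.} By Lemma~\ref{rough}(iii), $|\xi-\eta|^2\le C(\phi(\xi)+\phi(\eta)+\xi_n)$ on $Z$. Hence, for large $K$,
\begin{equation}\label{high}
\phi(\xi)+\phi(\eta)+\e\le CK^{-2}\xi_n\quad\text{wherever }F(\xi,\eta)\ge0.
\end{equation}
In particular $\xi_n>0$ on the compact set $\{F\ge0\}$. So $F/\xi_n$ attains its maximum $M>0$ over this set at some pair $(x,y)$, and \eqref{goal} holds with this $M$. It remains to bound $M$. Put
\[
\tau=x_n=y_n,\qquad h=\phi(x)+\phi(y)+\e,\qquad d=|x-y|,
\]
so that
\begin{equation}\label{extremal}
d=K\sqrt h+M\tau,\qquad h\le CK^{-2}\tau.
\end{equation}
Since $\phi\ge2\rho^2\xi_n$ on $\p\Omega$, the last inequality shows that $x,y\in\Omega$ when $K$ is large.

\medskip
{\bf Step 2: the tangent planes at $x$ and $y$.} The function $F-M\xi_n$ has an interior maximum at $(x,y)$. Let $e=(x'-y')/d$ and $\mu=2\sqrt h/K$. Differentiating in $\xi'$, in $\eta'$, and in the common last coordinate, we find
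\[
\nabla'\phi(x)=\mu e,\qquad\nabla'\phi(y)=-\mu e,\qquad\p_n\phi(x)+\p_n\phi(y)=-\mu M,
\]
where $\nabla'$ is the gradient in the first $n-1$ variables. As $\mu(d-M\tau)=2h$ by \eqref{extremal},
\begin{align*}
u_x(0)+u_y(0)&=\nabla\phi(x)\cdot x+\nabla\phi(y)\cdot y-\phi(x)-\phi(y)\\
&=\mu(d-M\tau)-(h-\e)=h+\e.
\end{align*}
Both terms on the left are nonnegative, and $\e\le h$. Exchanging $x$ and $y$ if necessary, we may assume that $a:=u_x(0)\in[h/2,2h]$. With $s=\p_n\phi(x)$,
\[
u_x(\xi)=\phi(\xi)+a-\mu e\cdot\xi'-s\xi_n .
\]
From \eqref{extremal} and Lemma~\ref{rough}(iii) we have $\mu\le CK^{-2}\sqrt\tau$ and $|x'|\le C\sqrt\tau$. So $u_x(x)=0$ gives
\[
s\tau\le3h+\mu|x'|\le CK^{-2}\tau .
\]
We now fix $K$ so large that, in addition, $s\le\rho^2$ and $K^2\ge8/\rho$. Then \eqref{bdry} yields
\begin{equation}\label{gap}
u_x(\xi)\ge a+\frac\rho2|\xi|^2-\mu|\xi|\ge\frac h2-\frac{\mu^2}{2\rho}\ge\frac h4\quad\text{for all }\xi\in\p\Omega.
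\end{equation}

\medskip
{\bf Step 3: an interior section.} Consider
\[
G(\xi)=\phi(\xi)+12\,u_x(\xi)+\frac h\tau\,\xi_n,\qquad V=\{G<3h\}.
\]
We have $G(x)\le2h$, and $G\ge3h$ on $\p\Omega$ by \eqref{gap}. Lemma~\ref{basic}(ii) applies to $G/13$, and each of the three terms of $G$ is nonnegative. Therefore
\begin{equation}\label{V}
|V|\ge ch^{n/2},\qquad V\subset S(0,3h)\cap S(x,3h)\cap\{\xi_n<3\tau\}.
\end{equation}

We use \eqref{V} twice. First, since $y\in S(0,3h)$, Lemma~\ref{overlap}(ii) gives
\[
Ch\ge u_x(y)=\phi(y)-\phi(x)+\mu d\ge\mu d-h,
\]
and so $d\le C\sqrt h$. Second, if $\xi,\eta\in V$ and $\xi_n=\eta_n$, then by \eqref{goal} and \eqref{extremal},
\[
|\xi-\eta|\le K\sqrt{7h}+3M\tau\le3d.
\]
Thus every horizontal slice of $V$ has diameter at most $3d$, and
\[
ch^{n/2}\le|V|\le C\tau d^{\,n-1}\le C\tau h^{(n-1)/2}.
\]
Hence $\tau\ge c\sqrt h$, and $M\le d/\tau\le C$.
\end{proof}

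\subsection{The engulfing property}

We first compare a section that reaches the boundary with a section centered there.

\begin{lemma}\label{boundary}
There is a universal constant $\theta_0$ such that, if $x\in\Ob$, $h>0$ and $z\in S(x,h)\cap\p\Omega$, then
\[
S(x,h)\subset S(z,\theta_0h)\quad\text{and}\quad S(z,h)\subset S(x,\theta_0h).
\]
\end{lemma}

\begin{proof}
For $h>1$ this follows from \eqref{global}. Let $h\le1$, normalize at $z$, and write
\[
u_x(\xi)=\phi(\xi)+a-p\cdot\xi'-s\xi_n .
\]
Here $a=u_x(0)<h$, and $|s|\le C$ by \eqref{global}. On the disc $D_h$ we have $u_x\ge0$ and $\phi<h$, so $p\cdot\xi'\le Ch$ there. Hence $|p|\le C\sqrt h$.

Suppose that $\xi\in S(x,h)$ and $\eta\in S(0,h)$ satisfy $\xi_n=\eta_n$. By Proposition~\ref{chord},
\begin{align*}
\phi(\xi)+u_x(\eta)&=u_x(\xi)+\phi(\eta)+p\cdot(\xi'-\eta')\\
&\le2h+C\sqrt h\,\sqrt{\phi(\xi)+h}\ \le\ Ch+\tfrac12\phi(\xi).
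\end{align*}
So both $\xi$ and $\eta$ belong to $W:=S(x,C_1h)\cap S(0,C_1h)$, for a universal $C_1\ge1$.

The sets $S(x,h)$ and $S(0,h)$ are convex and contain $0$. Their projections to the $\xi_n$-axis are thus intervals with least element $0$, and one of these intervals contains the other. By the previous paragraph, the section with the smaller projection lies entirely in $W$. Proposition~\ref{volume} gives $|W|\ge ch^{n/2}$, and both inclusions follow from Lemma~\ref{overlap}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $y\in S(x,t)$ and put
\[
V=\{u_x+2u_y<2t\}\subset S(x,2t)\cap S(y,2t).
\]
If $V$ contains a point $z\in\p\Omega$, Lemma~\ref{boundary} gives
\[
S(x,2t)\subset S(z,2\theta_0t)\subset S(y,2\theta_0^2t),
\]
where we have taken $\theta_0\ge1$. Otherwise $u_x+2u_y\ge2t$ on $\p\Omega$, while $u_x+2u_y<t$ at $y$. Lemma~\ref{basic}(ii), applied to $(u_x+2u_y)/3$, gives $|V|\ge ct^{n/2}$. By Lemma~\ref{overlap}(ii), $S(x,2t)\subset S(y,Ct)$.
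\end{proof}

\section{Covering, maximal function and quasi-distance}\label{sec:app}

The other theorems of \cite{LN} follow by standard arguments (compare \cite{AFT,CW,LN}), which we recall briefly. We do not reprove the Besicovitch-type lemma \cite[Lemma 2.5]{LN}, since a Vitali selection is enough for them.

By Proposition~\ref{volume}, $|S(x,t)|$ is comparable to $\min\{t,1\}^{n/2}$ for all $t>0$, so the volume of sections is doubling. Two applications of Theorem~\ref{thm}, the first at a common point of the two sections, show that
\begin{equation}\label{meet}
S(x,t)\cap S(y,t)\ne\emptyset\quad\Longrightarrow\quad S(y,t)\subset S(x,\theta^2t).
\end{equation}
This contains the separating property \cite[Proposition 2.2(i)]{LN}. Given a family of sections of bounded height, run through the dyadic ranges of heights in decreasing order, adding at each stage a maximal collection that keeps the chosen sections disjoint. By \eqref{meet}, this gives a countable disjoint subfamily $\{S(x_k,t_k)\}$ such that the sections $S(x_k,2\theta^2t_k)$ cover the union of the whole family.

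With doubling, this selection gives the weak type $(1,1)$ bound for the maximal function over sections; the heights may be taken bounded by \eqref{global}. Interpolation then gives the $L^p$ bounds \cite[Theorem 2.7]{LN}.

Next, let $\mathcal O\subset\Omega$ be open, and suppose that $|S(x,t_x)\cap\mathcal O|=\e|S(x,t_x)|$ for each $x\in\mathcal O$, with $t_x$ bounded. Selecting from the sections $S(x,t_x/(2\theta^2))$, we obtain sections $S_k=S(x_k,t_{x_k})$ that cover $\mathcal O$ and satisfy
\[
|\mathcal O|\le\e\sum_k|S_k|\le C\e\sum_k\big|S\big(x_k,t_{x_k}/(2\theta^2)\big)\big|\le C\e\,\Big|\bigcup_kS_k\Big|.
\]
For small $\e$ this gives the covering theorem \cite[Theorem 2.6]{LN}.

Finally, the function $d(x,y)=\max\{u_x(y),u_y(x)\}$ satisfies $d(x,y)\le\theta\max\{d(x,w),d(w,y)\}$ and $S(x,r/\theta)\subset\{d(x,\cdot)<r\}\subset S(x,r)$, by Theorem~\ref{thm}. It vanishes only on the diagonal, because \eqref{H2} and \eqref{H3} prevent $\phi$ from agreeing with a tangent plane along a segment. Thus $\Ob$, with $d$ and Lebesgue measure, is a space of homogeneous type.

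\end{document}
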